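\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\data}{\mathrm{data}}

\begin{document}

\title{\bf Propensity Score Covariates Do Not Remove Regularization-Induced Confounding from Bayesian Forests with a Fixed Number of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evaluations that project a program's impact to a new population often rely on Bayesian Additive Regression Trees (BART) or Bayesian Causal Forests (BCF). The standard safeguard against regularization-induced confounding is to give the trees propensity scores as extra covariates. We prove that this safeguard fails for every fixed number of trees. Let the outcome depend, through a function of smoothness $\beta$, on $k\ge2$ covariates that are unrelated to treatment. Allow the trees to split on the true propensities for treatment, selection, and volunteering, or on any other function of the confounders. The posterior for the target population effect can still be displaced from the truth by $n^{-\beta/(2\beta+k)}$, up to logarithmic factors. For $\beta\le1$ this exponent is exact, so the forest estimates an average effect no faster than it estimates the whole response surface. Credible intervals have worst-case coverage tending to zero, although weighting by the same scores gives valid root-$n$ intervals. For $\beta<1$ the failure also occurs, along a subsequence of sample sizes, at a single fixed distribution. The cause is that prognostic covariates can occupy every tree and crowd out the confounders.
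\end{abstract}

\section{Introduction}\label{sec:intro}

A decision to expand a program rests on an estimate of its impact in a new population and on an interval around that estimate. For voluntary programs, \citet{degtiar2023} obtain both by fitting BART \citep{chipman2010,hill2011} or BCF \citep{hahn2020} to the evaluation sample and averaging the fitted effects with weights for volunteering. In their simulation these forests had less bias than parametric methods. Even so, nominal 90\% intervals for the scale-up effect covered 76\% of the time with BART and 66\% with BCF. Adding the propensity for study selection as a covariate raised the latter only to 67\%.

The known hazard is \emph{regularization-induced confounding}: a prior that shrinks the outcome regression also shrinks the adjustment for confounders \citep{hahn2018,linero2024}. The remedy of \citet{hahn2020}, which is a defining feature of BCF, is to supply the propensity score as a splitting variable. A tree can then adjust for a complicated selection mechanism with a few splits. The remedy has done well in data competitions \citep{dorie2019}, but to our knowledge no theorem has established whether it restores root-$n$ estimation or valid intervals.

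Existing theory addresses neighboring questions. Tree posteriors recover a regression function at nearly optimal rates \citep{rockova2020a,jeong2023}, and \citet{rockova2020b} gives sufficient conditions for normal limits of linear functionals. Bayesian procedures that ignore the propensity score can fail \citep{robins1997,ritov2014}. \citet{castillo2015} show that an adaptive histogram prior can leave a bias given by the inner product of two approximation errors. Valid inference has been obtained by adding inverse propensities to the regression as a linear term or by correcting the posterior draws \citep{ray2020,breunig2025,yiu2025}. Recent results for forests likewise apply a correction or assume the bias away \citep{schmidt2026,sarti2026}.

We answer the question in the negative for BART and BCF with any fixed number of trees. The bias we find is of \emph{first} order. It has the size of the regression error itself, and is not multiplied by an error in approximating the propensity score. It persists when the propensities are known and very simple, and whichever functions of the confounders are offered to the trees. We determine its exact exponent and show that credible intervals can miss the truth with probability tending to one. The results use the usual depth-penalized tree prior, Gaussian leaves, an unknown error variance, and randomly sampled covariates.

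Section \ref{sec:notation} sets out the estimand and assumptions. Section \ref{sec:results} states the theorems and explains the mechanism. Section \ref{sec:scale} gives the consequences for scale-up evaluations, and Section \ref{sec:discussion} discusses limitations. All proofs are in the Appendix.

\section{Notation, Assumptions, and Causal Quantities}\label{sec:notation}

\subsection{Data Structure, Notation, and Estimand}

The study provides $n$ independent copies of $(X,A,Y)$, with $A\in\{0,1\}$ the treatment and
\[
Y=f^\circ(X,A)+\sigma_0\xi,\qquad \xi\sim N(0,1)\text{ independent of }(X,A).
\]
The covariates are $X=(U,W)$. The confounders $W$, which may take values in any space, drive treatment, selection into the study, and volunteering. The covariates $U$ only predict the outcome. Write $\pi(W)=P(A=1\mid X)$, and let $\|\cdot\|$ be the $L^2$ norm under the study population.

Under the identification assumptions of \citet{degtiar2023}, the target population average treatment effect among the treated (TATT) is $\theta(f^\circ)$, where
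\[
\theta(f)=E\big[r(W)\{f(X,1)-f(X,0)\}\big].
\]
Here $r$ is proportional to the propensity to volunteer times the ratio of the target and study covariate densities, and $Er(W)=1$. The choices $r=1$ and $r\propto\pi$ give the average effect and the effect among the treated in the study population.

We analyze two models with $N(0,\sigma^2)$ errors. In BART, $f(x,a)$ is a sum of $m$ trees that may split on $x$ and $a$. In BCF, $f(x,a)=\mu(x)+a\tau(x)$, where $\mu$ is a sum of $m$ trees and $\tau$ is a sum of $m'$ trees. The numbers $m,m'\ge1$ are arbitrary but fixed. We write $\Pi$ for the prior and $\Pi(\cdot\mid\data)$ for the posterior.

\subsection{Assumptions}

Fix a smoothness level $\beta>0$ and put $\varepsilon_n=n^{-\beta/(2\beta+k)}$.

\medskip\noindent\textbf{Population assumptions}:
\begin{enumerate}
\item \emph{Overlap and varying weights:} for some $\kappa>0$, $\kappa\le\pi\le1-\kappa$ and $0\le r\le1/\kappa$. The variable $h(W)=r(W)/\{1-\pi(W)\}$ has a bounded Lebesgue density.
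\item \emph{Prognostic covariates:} $U$ is uniform on $[0,1]^k$, with $k\ge2$, and is independent of $(W,A)$.
\end{enumerate}

\noindent\textbf{Prior assumptions}:
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{Forest prior:} tree structures are independent. A node at depth $d$ that can be split does so with probability $a_0(1+d)^{-b_0}$, where $0<a_0<1$ and $b_0>0$ may differ between forests. Each available rule is chosen with probability at least $n^{-C_0}$. Given a scale for each forest, leaf values are independent centered Gaussians. The scales are fixed or have fixed priors on $(0,\infty)$. Independently, $\sigma$ has a fixed prior with a positive continuous density, or is known.
\item \emph{Splitting rules:} each coordinate of $U$ may be cut at the multiples of $1/G$, where $G=\lceil n^\gamma\rceil$ and $\gamma>1/(2\beta+k)$. In addition, each forest has an arbitrary nonrandom collection of rules $\{W\in B\}$. The sets $B$ are unions of atoms of a finite partition whose atoms have probability at least $n^{-\nu}$, and $k\gamma+\nu<1$.
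\end{enumerate}
Assumption 4 makes the cutpoint grid fine enough for optimal regression while leaving many observations in each cell. The rules on $W$ may threshold the raw confounders and any scores computed from them at this resolution. These include $\pi$, the propensities for selection and volunteering, and inverse probability weights.

\medskip\noindent\textbf{Resolution assumption} (used only where stated):
\begin{enumerate}\setcounter{enumi}{4}
\item \emph{The weights are easy to represent:} for some $\nu'>\beta/(2\beta+k)$ and every $b\in[n^{-\nu'},1]$, each forest can grow a tree in $W$ with $O(1/b)$ leaves, on each of which $\pi$ and $r$ vary by at most $b$.
\end{enumerate}
For example, let $W$ be uniform on $[0,1]$, let $\pi(w)=1/(1+e^{-w})$, and let $r$ be proportional to $1$, $\pi$, or $e^w$. Cut $W$ into $\lfloor n^\nu\rfloor$ equal intervals, and cut $\pi(W)$ and $r(W)$ at the corresponding values. All five assumptions hold for $\gamma$ and $\nu$ slightly above $1/(2\beta+k)$ and $\beta/(2\beta+k)$.

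\subsection{Representation of the Estimand}

Define the inverse probability weight
\[
\alpha(w,a)=r(w)\Big\{\frac{a}{\pi(w)}-\frac{1-a}{1-\pi(w)}\Big\}.
\]
Then $\theta(f)=E[\alpha(W,A)f(X,A)]$ for every bounded $f$, and $\alpha(w,0)=-h(w)$. We consider the class of response surfaces
\[
\mathcal F_\beta=\big\{g(u)+\delta\,\alpha(w,a):\ \|g\|_{C^\beta}\le1,\ |\delta|\le1\big\},
\]
where $\|\cdot\|_{C^\beta}$ is the H\"older norm. In this class, all confounding and effect modification are governed by the single number $\delta$. The estimation problem is easy. The weighted mean $n^{-1}\sum_i\alpha(W_i,A_i)Y_i$ is unbiased, and its Wald interval has length of order $n^{-1/2}$ and is asymptotically valid uniformly over $\mathcal F_\beta$.

\section{Posterior Bias for Target Population Effects}\label{sec:results}

\subsection{The Exact Exponent}

\begin{theorem}\label{thm:main}
Let Assumptions 1--4 hold, for BART or BCF.
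\begin{enumerate}
\item[(a)] For every $\beta>0$ there are a constant $C=C(m,k,\beta)$ and surfaces $f_n\in\mathcal F_\beta$ such that, when $f^\circ=f_n$,
\[
\Pi\big(\theta(f)\le\theta(f_n)-\varepsilon_n(\log n)^{-C}\ \big|\ \data\big)\to1\quad\text{in probability.}
\]
\item[(b)] Suppose also that $\beta\le1$, $m\ge2$, and Assumption 5 holds. There is a constant $C'$ such that, for every sequence $f^\circ=f_n\in\mathcal F_\beta$,
\[
\Pi\big(\|f-f_n\|+|\theta(f)-\theta(f_n)|\le C'\varepsilon_n\log n\ \big|\ \data\big)\to1\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

The rate $\varepsilon_n$ is the minimax rate for estimating the entire function $g$ \citep{stone1982}. Part (b) says that the forest is a nearly optimal regression method on $\mathcal F_\beta$. Part (a) says that averaging its fitted effects gains nothing in the exponent. For Lipschitz $g$, the worst-case error is about $n^{-1/4}$ with two prognostic covariates and about $n^{-1/10}$ with eight. No finite amount of smoothness restores the root-$n$ rate. Neither exponent depends on which scores are supplied, provided in (b) that Assumption 5 holds.

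\subsection{Failure at a Fixed Distribution}

The surfaces in Theorem \ref{thm:main}(a) change with $n$. The failure is nevertheless more than a lack of uniformity.

\begin{theorem}\label{thm:fixed}
Let Assumptions 1--5 hold, with $\beta<1$ and $m\ge2$. There is a single surface
\[
f^\circ(u,w,a)=g(u)+\delta(u_1)\,\alpha(w,a),\qquad \|g\|_{C^\beta}\le1,\quad\|\delta\|_{C^\beta}\le1,
\]
and a constant $C$ such that, along a subsequence of sample sizes,
\[
\Pi\big(\theta(f)\le\theta(f^\circ)-\varepsilon_n(\log n)^{-C}\ \big|\ \data\big)\to1\quad\text{in probability.}
\]
\end{theorem}

\subsection{Why the Scores Are Crowded Out}\label{sec:why}

The proof has two parts. The first is geometric. We take $g$ to be a sum of $m$ products of cosines, whose cells have equal volumes but very different aspect ratios. One tree can fit one of these components economically. Fitting two in the same tree multiplies its number of leaves, and so does fitting one of them together with a function of $W$. The surface $g$ thus uses all $m$ trees, and $g+\delta\alpha$ is much more expensive than $g$ even when $\alpha$ is cheap on its own. \citet{tan2022} showed that a single tree is inefficient for additive functions for a related reason. Here we need the corresponding statement for an arbitrary sum of $m$ trees, whose errors may cancel.

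The second part converts expense into bias. Write $\alpha_i=\alpha(W_i,A_i)$ and
\[
D(f)=\sum_{i=1}^n\alpha_i\{Y_i-f(X_i,A_i)\}.
\]
Up to smaller terms, $-D(f)/n$ equals $\theta(f)-\theta(f^\circ)$. If $q$ is the marginal density of the outcomes under any prior, expanding a square gives
\begin{equation}\label{eq:shift}
\frac{q(Y+t\alpha)}{q(Y)}=E\Big[\exp\Big\{-\frac{2tD(f)+t^2\sum_i\alpha_i^2}{2\sigma^2}\Big\}\ \Big|\ \data\Big].
\end{equation}
This is the identity behind Tweedie's formula \citep{efron2011}. It shows that the bias is governed by the slope of the log marginal likelihood in the direction $\alpha$. If the log marginal likelihood falls by $\Delta$ between $g$ and $g+\bar\delta\alpha$, the bias should be of order at least $\Delta/(n\bar\delta)$ somewhere in between. To make this hold with high probability at a nonrandom point, we show that the log marginal likelihood concentrates. That device is borrowed from the analysis of free energies in spin glasses \citep{panchenko2013}. The argument never requires us to describe the posterior over tree structures.

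\section{Consequences for Scale-Up Evaluations}\label{sec:scale}

The procedure of \citet{degtiar2023} pairs each draw of the treatment effect function with a draw of the volunteering weights, so that the interval reflects uncertainty about who will take part. This extra uncertainty does not restore coverage.

\begin{corollary}\label{cor:cover}
Let Assumptions 1--4 hold, and let $f^\circ=f_n$ be as constructed for Theorem \ref{thm:main}(a). For each posterior draw $f$, compute $\theta(f)$ with $r$ replaced by a random weight function $\hat r$. Suppose that, for some $c>0$, $\|\hat r-r\|\le n^{-c}$ with probability tending to one. Then the equal-tailed credible interval at any fixed level covers the TATT with probability tending to zero. This remains true if the interval is widened by $n^{-1/2}$ times any fixed power of $\log n$.
\end{corollary}

The corollary includes $\hat r=r$, so it applies to the usual BART and BCF intervals for average effects. It also applies to the variant of BCF that adds the propensity for study selection to the treatment effect forest.

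\section{Discussion}\label{sec:discussion}

Offering a score to a forest does not oblige the forest to use it. With a fixed number of trees, the score competes with every predictor of the outcome, including predictors that play no part in treatment or volunteering. In the worst case, the forest then estimates an average effect with the same exponent as the whole surface.

Identity \eqref{eq:shift} indicates where to intervene. Suppose the regression includes a separate term $\lambda\alpha$ with a flat prior on $\lambda$. Given the other parameters, $D(f)$ is then exactly $N(0,\sigma^2\sum_i\alpha_i^2)$ under the posterior, and the mechanism above disappears. This supports the linear adjustment of \citet{ray2020} and the corrections of \citet{breunig2025} and \citet{yiu2025}, whose remaining conditions must still be checked. For a scale-up, the relevant term is the full weight $\alpha$, which combines treatment, selection, and volunteering.

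The results have limitations. They are asymptotic and worst-case, and our exponent $C$ of the logarithm grows linearly with $m$. They therefore do not predict the size of the bias in a particular evaluation or simulation. They concern the exact posterior, with nonrandom scores that depend on the confounders only, and with the cutpoint grids of Assumption 4. We do not treat soft trees or a number of trees that grows with $n$, where BART approaches a Gaussian process \citep{mccartan2026}. For $\beta>1$ we prove the lower bound only.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A\arabic{section}}

\section{Preliminary Bounds}\label{app:prelim}

This section adapts the standard prior mass and sieve arguments of \citet{ghosal2000}. Put $\ell=\lceil\log n\rceil$. Constants $c,C>0$ do not depend on $n$ and may change between occurrences. ``With high probability'' means with probability tending to one, along any sequence of true surfaces satisfying the stated conditions. We write $P_n$ and $P$ for sample and population means, and $\|\cdot\|_n$ for the sample $L^2$ norm.

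A \emph{cell} is the product of a grid box for $U$, an atom for $W$, and a value of $A$. A \emph{step function} is a function that is constant on cells. Every forest is a step function. By Assumptions 1, 2, and 4, there is an $\eta>0$ such that, for large $n$, every cell has probability at least $n^{-1+4\eta}$. Hence
\begin{equation}\label{eq:sup}
\|v\|_\infty\le n^{1/2-2\eta}\|v\|\qquad\text{for every step function }v.
\end{equation}

Let $s(f)$ be the total number of leaves in all the trees. We use two facts about the prior.
\begin{itemize}
\item Any given collection of tree structures with $s\le n$ leaves has prior probability at least $e^{-Cs\ell}$, because each node contributes a factor of at least $n^{-C}$. Consequently there are at most $e^{Cs\ell}$ collections with at most $s$ leaves.
\item $\Pi\{s(f)>x\}\le Ce^{-cx}$. Beyond a fixed depth the splitting probability is below $1/4$, and the size of the resulting subcritical branching process has an exponential moment.
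\end{itemize}

Let $\lambda_{f,\sigma}$ be the log likelihood ratio of one observation against the truth $(f^\circ,\sigma_0)$, and let $\Lambda=\exp(nP_n\lambda_{f,\sigma})$. If $|\sigma-\sigma_0|\le\sigma_0/2$ and $v=f-f^\circ$, the Gaussian density gives
\begin{equation}\label{eq:kl}
-P\lambda_{f,\sigma}\le C\{\|v\|^2+(\sigma-\sigma_0)^2\},\qquad
P\lambda_{f,\sigma}^2\le C\{\|v\|^2(1+\|v\|_\infty^2)+(\sigma-\sigma_0)^2\}.
\end{equation}

\begin{lemma}\label{lem:design}
Suppose $f^\circ$ is within uniform distance $b$ of a nonrandom step function, and let $\alpha'$ be nonrandom and uniformly bounded. With high probability, every step function $f$ satisfies
\[
\|f-f^\circ\|^2\le2\|f-f^\circ\|_n^2+Cn^{-\eta}b^2,\qquad
|(P_n-P)\{\alpha'(f-f^\circ)\}|\le Cn^{-\eta}(\|f-f^\circ\|+b).
\]
\end{lemma}

\begin{proof}
By the Chernoff bound, with high probability every cell count is within a factor $1\pm n^{-\eta}$ of its mean. Then $|(P_n-P)v^2|\le n^{-\eta}\|v\|^2$ for all step functions $v$. For a nonrandom bounded function $e$,
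\[
E\sum_{\text{cells }B}\frac{\{(P_n-P)(e1_B)\}^2}{P(B)}\le n^{-4\eta}\|e\|_\infty^2 .
\]
The Markov and Cauchy--Schwarz inequalities show that, with high probability, $|(P_n-P)(ve)|\le n^{-\eta}\|v\|\|e\|_\infty$ for all step functions $v$. Now write $f-f^\circ=v-e$, with $v$ a step function and $e$ nonrandom, $\|e\|_\infty\le b$. Expand both expressions in the lemma and apply the last bound to $e$, $e^2$, $\alpha'$, and $\alpha'e$.
\end{proof}

\begin{lemma}\label{lem:evidence}
Suppose $f^\circ$ is within uniform distance $b$ of a forest with $s\le n$ leaves and uniformly bounded leaf values, where $b\to0$ and $nb^2\to\infty$. With high probability,
\[
\int_{\{\|f-f^\circ\|_\infty\le2b,\ |\sigma-\sigma_0|\le b\}}\Lambda\,d\Pi\ \ge\ \exp\{-C(s\ell+nb^2)\}.
\]
\end{lemma}

\begin{proof}
Fix the given tree structures, restrict the scales to a compact set of positive prior probability, and require each leaf value to be within $cb$ of its given value. This shows that the set of integration has prior probability at least $e^{-Cs\ell}$. Let $\bar\Pi$ be the prior conditioned on that set. By Jensen's inequality, $\log\int\Lambda\,d\bar\Pi\ge nP_n\int\lambda_{f,\sigma}\,d\bar\Pi$. By \eqref{eq:kl}, the right side has mean at least $-Cnb^2$ and variance at most $Cnb^2$. Apply Chebyshev's inequality.
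\end{proof}

\begin{lemma}\label{lem:local}
Let $n^c\le H\le n^{1-c}$, and suppose $f^\circ$ is within uniform distance $b$ of a nonrandom step function. There are constants $C_1,C_2$ such that the set
\[
\mathcal B(H)=\big\{s(f)\le C_1H,\quad \|f-f^\circ\|^2+(\sigma-\sigma_0)^2\le C_2(H\ell/n+n^{-\eta}b^2)\big\}
\]
satisfies $\int_{\mathcal B(H)^c}\Lambda\,d\Pi\le2e^{-2H}$ with high probability.
\end{lemma}

\begin{proof}
Choose $C_1$ so that $\Pi\{s(f)>C_1H\}\le e^{-3H}$. Since $E\Lambda=1$, Markov's inequality shows that this part of the integral is at most $e^{-2H}$ with high probability.

Now let $s(f)\le C_1H$ and put $v=(f-f^\circ)/\sigma_0$. Given the covariates and treatments, the vector of sample values of $v$ lies in one of at most $e^{CH\ell}$ linear spaces of dimension at most $C_1H+1$. Apply the chi-square tail bound to the projection of $(\xi_i)$ on each space and take a union bound. With high probability,
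\[
|P_n(\xi v)|\le x\|v\|_n\quad\text{for all such }v,\qquad\text{where }x^2=CH\ell/n\to0.
\]
Also $Q_0=P_n\xi^2$ satisfies $|Q_0-1|\le x$ with high probability. Put $Q=P_n(\xi-v)^2$ and $y=\sigma_0^2Q/\sigma^2$. Then
\[
\tfrac12\|v\|_n^2-2x^2\le Q-Q_0\le\tfrac32\|v\|_n^2+2x^2
\]
and
\[
\frac2n\log\Lambda=-(y-1-\log y)-\log(Q/Q_0)+(Q_0-1-\log Q_0).
\]
Suppose $\Lambda\ge e^{-2H}$. Then $(y-1-\log y)+\log(Q/Q_0)\le Cx^2$. The first term is nonnegative and the second is at least $-Cx^2$, so both are $O(x^2)$. It follows that $\|v\|_n$, $|y-1|$, and $|Q-1|$ are $O(x)$, and hence so is $|\sigma-\sigma_0|$. By Lemma \ref{lem:design}, $(f,\sigma)\in\mathcal B(H)$ for suitable $C_2$. The remaining part of the integral is therefore at most $e^{-2H}$.
\end{proof}

\section{A Surface That Occupies Every Tree}\label{app:crowd}

Put $R=\ell^2$ and $L=\ell^{2k+3}$. Define $p,\rho>0$ by
\[
\rho=\ell^{-1}(pL^m)^{-\beta},\qquad n\rho^2=p^kR^{k+2},
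\]
and set
\[
K=p^k,\qquad \Delta=KR^k\ell^2,\qquad \bar\delta=\ell L^m\rho .
\]
Then
\begin{equation}\label{eq:scales}
\Delta=KL/\ell,\qquad \Delta/n=\rho^2/\ell^2 .
\end{equation}
Up to fixed powers of $\ell$, $p$ equals $n^{1/(2\beta+k)}$, both $\rho$ and $\bar\delta$ equal $\varepsilon_n$, and both $K$ and $\Delta$ equal $n\varepsilon_n^2$.

For $j=1,\dots,m$, define frequencies $\omega^{(j)}=(pL^j,pL^{-j},p,\dots,p)\in\mathbb R^k$, whose product is $K$. Let
\[
g_j(u)=\rho\prod_{i=1}^k\cos\big(2\pi\omega_i^{(j)}u_i\big),\qquad g_*=\sum_{j=1}^mg_j .
\]
Then $\|g_*\|_{C^\beta}\le C\rho(pL^m)^\beta\to0$. A tree that forms a grid with sides of order $1/(R\omega_i^{(j)})$ has $O(KR^k)$ leaves and approximates $g_j$ uniformly within $C\rho/R$. Such a tree is available because $G/(RpL^m)\to\infty$. The next lemma shows that no forest of comparable size can also fit the confounding term.

\begin{lemma}\label{lem:crowd}
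Fix a box $\mathcal Q\subset[0,1]^k$ of volume $|\mathcal Q|>0$. There is a $c_0>0$ such that the following holds for large $n$. If $F(u,w)$ is a sum of $m$ trees with at most $c_0KL$ leaves in total, then
\[
E\big[\{F(U,W)-g_*(U)+\bar\delta h(W)\}^2\ \big|\ U\in\mathcal Q\big]\ge c_0\rho^2 .
\]
The trees may use arbitrary rules on $w$.
\end{lemma}

\begin{proof}
All probabilities are conditional on $U\in\mathcal Q$. Put $e=F-g_*+\bar\delta h$, and suppose that $Ee^2<c_0\rho^2$. Each leaf is the product of a box in $u$ and a set of values of $w$. Let $T=100m^2/|\mathcal Q|$. Call a leaf \emph{$j$-narrow} if, for every $i$, the $i$th side of its box has length at most $T/\omega_i^{(j)}$.

\emph{Step 1: most points lie in a $j$-narrow leaf.} Fix $j$, and let $E_j$ be the set of points $(u,w)$ at which none of the $m$ leaves is $j$-narrow. We claim that $P(E_j)\le1/(10m)$ if $c_0$ is small. Suppose not.

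Tile $\mathcal Q$, apart from a set of volume $o(1)$, with \emph{windows} whose sides are $1/\omega_i^{(j)}$. For each leaf that is not $j$-narrow, choose a direction $i$ in which its side exceeds $T/\omega_i^{(j)}$. Discard the points of that leaf within $1/\omega_i^{(j)}$ of either end of this side. The discarded points have total probability at most $2m/(T|\mathcal Q|)=1/(50m)$. Let $E'$ consist of the remaining points of $E_j$ that lie in windows. For large $n$, $P(E')\ge\phi:=1/(20m)$.

Draw $W$, an independent uniformly chosen window, and two independent uniform points $u^0,u^1$ in that window. For $s\in\{0,1\}^k$, form the corner $u^s=(u_1^{s_1},\dots,u_k^{s_k})$, and define
\[
\partial F=\sum_s(-1)^{s_1+\dots+s_k}F(u^s,W).
\]
Apply the Cauchy--Schwarz inequality once in each coordinate, and then Jensen's inequality over the window and $W$. This standard box inequality shows that all $2^k$ points $(u^s,W)$ lie in $E'$ with probability at least $\phi^{2^k}$.

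On that event $\partial F=0$. Indeed, a leaf that contains a corner also contains the neighboring corner in its chosen direction, so its contributions cancel in pairs. Also $\partial h=0$. For $j'\ne j$, one of the first two frequencies of $g_{j'}$ is smaller than that of $g_j$ by a factor of at least $L$, so $|\partial g_{j'}|\le C\rho/L$. Finally,
\[
\partial g_j=\rho\prod_{i=1}^k(\cos\psi_i^0-\cos\psi_i^1),
\]
where the phases are independent and uniform modulo $2\pi$. This product has a fixed law with no atom at zero. Hence there is a constant $b>0$ with $P(|\partial g_j|\le b\rho)\le\phi^{2^k}/2$. For large $n$ we obtain
\[
E(\partial e)^2\ge\tfrac12\phi^{2^k}(b\rho/2)^2 .
\]
Each corner is uniform on the union of the windows, so $E(\partial e)^2\le4^k\{1+o(1)\}Ee^2$. This is a contradiction when $c_0$ is small, and the claim follows.

\emph{Step 2: at most points, every tree is narrow.} Suppose a leaf is both $j$-narrow and $j'$-narrow, with $j<j'$. Its first two sides are at most $T/(pL^{j'})$ and $T/(pL^{-j})$, so its box has volume at most $T^k/(KL)$. The union of all such leaves has probability at most $c_0T^k/|\mathcal Q|$, which is at most $1/10$ for small $c_0$.

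Together with Step 1, this shows that with probability at least $8/10$ each of the $m$ indices has a narrow leaf at $(U,W)$, and no leaf there serves two indices. There are only $m$ leaves at $(U,W)$. Each must therefore be narrow for some index, and so has box volume at most $T^k/K$. Call a leaf with this volume bound \emph{small}.

\emph{Step 3: too few values remain to follow $h(W)$.} Let $M(u)$ be the number of small leaves whose box contains $u$. Then $EM(U)\le c_0LT^k/|\mathcal Q|\le L/10$, so $P\{M(U)>L\}\le1/10$. Fix $u$ with $M(u)\le L$. At the values of $w$ where all $m$ leaves are small, $F(u,w)$ belongs to a set of at most $L^m$ numbers. Since $h(W)$ has a bounded density and is independent of $U$, the variable $g_*(u)-\bar\delta h(W)$ falls within $\rho$ of this set with probability at most $CL^m\rho/\bar\delta=C/\ell$. Thus
\[
P(|e|>\rho)\ge8/10-1/10-o(1)>1/2,
\]
which contradicts $Ee^2<c_0\rho^2$.
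\end{proof}

\section{From Marginal Likelihood to Bias}\label{app:bias}

Put $\zeta=\bar\delta\ell^2$. The next proposition is used for both theorems.

\begin{proposition}\label{prop:bias}
Let Assumptions 1--4 hold. Consider nonrandom surfaces $f_{[\delta]}=f_{[0]}+\delta\alpha'$, for $0\le\delta\le\bar\delta$, with the following properties.
\begin{enumerate}
\item[(i)] $f_{[0]}$ is within uniform distance $C\rho/R$ of a forest $\bar f$ with $O(KR^k)$ leaves and uniformly bounded leaf values.
\item[(ii)] $\alpha'$ is uniformly bounded, and $\|\alpha'-\alpha\|\le n^{-c}$.
\item[(iii)] For $u$ in some fixed box $\mathcal Q$, $f_{[\bar\delta]}(u,w,0)=g_*(u)-\bar\delta h(w)$.
\end{enumerate}
Then there are nonrandom $\delta=\delta_n\in[0,\bar\delta]$ such that, when $f^\circ=f_{[\delta]}$,
\[
\Pi\Big(\theta(f)\le\theta(f^\circ)-\frac{\sigma_0^2\Delta}{20n\bar\delta},\quad\|f-f^\circ\|\le2\zeta\ \Big|\ \data\Big)\to1\quad\text{in probability.}
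\]
\end{proposition}

\begin{proof}
Couple the samples by $Y_i^\delta=f_{[\delta]}(X_i,A_i)+\sigma_0\xi_i$. Let $\Lambda_\delta$ be the likelihood ratio for the sample $Y^\delta$ against its own truth. Its denominator depends only on $(\xi_i)$, and so is the same for every $\delta$. Define
\[
\mathcal S=\{\|f-f_{[0]}\|+|\sigma-\sigma_0|\le\zeta\},\qquad Z_\delta=\log\int_{\mathcal S}\Lambda_\delta\,d\Pi .
\]
Every $f_{[\delta]}$ is within uniform distance $C\bar\delta$ of the step function $\bar f$.

\emph{Step 1: the posterior concentrates on $\mathcal S$.} For any sequence $\delta\in[0,\bar\delta]$, Lemma \ref{lem:evidence} with $b=C\bar\delta$ gives $\int\Lambda_\delta\,d\Pi\ge e^{-Cn\bar\delta^2}$ with high probability. Apply Lemma \ref{lem:local} with $H=\ell n\bar\delta^2$. The set $\mathcal B(H)$ has radius $O(\bar\delta\ell)$ and is contained in $\mathcal S$. Hence $\Pi(\mathcal S\mid\data)\to1$ in probability.

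\emph{Step 2: the marginal likelihood falls.} By (i) and Lemma \ref{lem:evidence} with $b=C\rho/R$,
\[
Z_0\ge-CKR^k\ell=-C\Delta/\ell\quad\text{with high probability.}
\]
At $\delta=\bar\delta$, apply Lemma \ref{lem:local} with $H=\Delta$ and $b=C\bar\delta$. By \eqref{eq:scales}, a member of $\mathcal B(\Delta)$ has $o(KL)$ leaves and satisfies $\|f-f_{[\bar\delta]}\|^2=o(\rho^2)$. In both BART and BCF, $f(\cdot,0)$ is a sum of $m$ trees. Since $1-\pi\ge\kappa$, property (iii) and Lemma \ref{lem:crowd} show that $\mathcal B(\Delta)$ is empty for large $n$. Therefore $Z_{\bar\delta}\le-\Delta$ with high probability.

\emph{Step 3: the marginal likelihood concentrates.} The Efron--Stein inequality states that if $Z$ is a square-integrable function of independent observations, and $Z^{(i)}$ does not depend on the $i$th, then $\operatorname{Var}Z\le\sum_iE(Z-Z^{(i)})^2$ \citep[Chapter 3]{boucheron2013}. Take $Z^{(i)}$ to be $Z_\delta$ computed without observation $i$. Then
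\[
Z_\delta-Z^{(i)}=\log J,\qquad J=\int e^{\lambda_{f,\sigma}(X_i,A_i,Y_i^\delta)}\,d\Pi_i ,
\]
where $\Pi_i$ is a probability measure on $\mathcal S$ that depends only on the other observations. Condition on those observations.

For the positive part, $(\log J)_+\le2|\sqrt J-1|$. Squared Hellinger distance is convex and is at most the Kullback--Leibler divergence, so $E(\sqrt J-1)^2\le\sup_{\mathcal S}(-P\lambda_{f,\sigma})$. For the negative part, Jensen's inequality gives $E(\log J)_-^2\le\sup_{\mathcal S}P\lambda_{f,\sigma}^2$. On $\mathcal S$ we have $\|f-f_{[\delta]}\|\le2\zeta$. Applying \eqref{eq:sup} to $f-\bar f$ also gives $\|f-f_{[\delta]}\|_\infty\le Cn^{1/2-2\eta}\zeta$. By \eqref{eq:kl},
\[
\operatorname{Var}Z_\delta\le C\{n\zeta^2+n^{-4\eta}(n\zeta^2)^2\}.
\]
Now $n\zeta^2$ equals $\Delta$ times a fixed power of $\ell$, and $\Delta$ grows polynomially in $n$. Hence, uniformly in $\delta$,
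\begin{equation}\label{eq:conc}
(\operatorname{Var}Z_\delta)^{1/2}\le n^{-c}\Delta .
\end{equation}

\emph{Step 4: choice of $\delta$.} Step 2 and \eqref{eq:conc} give $EZ_0-EZ_{\bar\delta}\ge\Delta/2$ for large $n$. Let $N=\lceil\ell n\bar\delta^2/\Delta\rceil$, which is at most a fixed power of $\ell$, and put $t=\bar\delta/N$. Then $nt^2\le\Delta/(N\ell)$. For some $\delta\in\{0,t,\dots,(N-1)t\}$ we have $EZ_\delta-EZ_{\delta+t}\ge\Delta/(2N)$. Fix this nonrandom $\delta$. By \eqref{eq:conc}, with high probability
\[
Z_{\delta+t}-Z_\delta\le-\Delta/(3N).
\]

\emph{Step 5: the bias.} Let the truth be $f^\circ=f_{[\delta]}$, and define $D(f)$ as in Section \ref{sec:why} with $\alpha'$ in place of $\alpha$. Identity \eqref{eq:shift}, for the prior restricted to $\mathcal S$, reads
\[
e^{Z_{\delta+t}-Z_\delta}=E\Big[\exp\Big\{-\frac{2tD(f)+t^2\sum_i(\alpha_i')^2}{2\sigma^2}\Big\}\ \Big|\ \data,\mathcal S\Big].
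\]
On $\mathcal S$ we have $\sigma^2\ge\sigma_0^2/2$ for large $n$. Wherever $D(f)\le\sigma_0^2\Delta/(10\bar\delta)$, the exponent is therefore at least $-\Delta/(5N)-C\Delta/(N\ell)$. Markov's inequality gives, with high probability,
\[
\Pi\Big(D(f)\le\frac{\sigma_0^2\Delta}{10\bar\delta}\ \Big|\ \data,\mathcal S\Big)\le\exp\Big\{-\frac{\Delta}{3N}+\frac{\Delta}{5N}+\frac{C\Delta}{N\ell}\Big\}\to0 .
\]
By Step 1, the conditioning on $\mathcal S$ can be removed. Finally, since $\theta(f)=P(\alpha f)$,
\[
\theta(f)-\theta(f^\circ)=-\frac{D(f)}n+\sigma_0P_n(\alpha'\xi)+(P-P_n)\{\alpha'(f-f^\circ)\}+P\{(\alpha-\alpha')(f-f^\circ)\}.
\]
The second term is $O_P(n^{-1/2})$. By Lemma \ref{lem:design} and (ii), the last two are $O(n^{-c}\zeta)$ uniformly on $\mathcal S$, with high probability. All three are negligible compared with
\begin{equation}\label{eq:gap}
\frac{\Delta}{n\bar\delta}=\frac{\rho}{\ell^3L^m},
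\end{equation}
which equals $\varepsilon_n$ up to a fixed power of $\ell$. This proves the proposition.
\end{proof}

\section{Proofs of the Main Results}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), apply Proposition \ref{prop:bias} with $f_{[0]}=g_*$, $\alpha'=\alpha$, and $\mathcal Q=[0,1]^k$. Property (i) holds by assigning one tree to each $g_j$, with $\tau=0$ in BCF. Properties (ii) and (iii) are immediate. The surface $f_n=g_*+\delta_n\alpha$ belongs to $\mathcal F_\beta$ for large $n$. By \eqref{eq:gap}, the displacement is at least $\varepsilon_n(\log n)^{-C}$, with $C$ depending only on $m$, $k$, and $\beta$.

For (b), write $f_n=g+\delta\alpha$. Since $\beta\le1$, one tree forming a grid with $O(n^{k/(2\beta+k)})=O(n\varepsilon_n^2)$ leaves approximates $g$ uniformly within $C\varepsilon_n$. For each $a$, $\alpha$ is a Lipschitz function of $(\pi,r)$. By Assumption 5, a second tree, together with one treatment effect tree in BCF, approximates $\delta\alpha$ equally well with $O(1/\varepsilon_n)=O(n\varepsilon_n^2)$ leaves. Lemma \ref{lem:evidence} gives $\int\Lambda\,d\Pi\ge e^{-H}$ with high probability, for $H=Cn\varepsilon_n^2\ell$. By Lemma \ref{lem:local}, the posterior concentrates on $\|f-f_n\|\le C\varepsilon_n\ell$. The result follows from $|\theta(f)-\theta(f_n)|\le\|\alpha\|\|f-f_n\|$.
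\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Call $f^b=g^b(u)+\delta^b(u_1)\alpha$ a \emph{base} if $g^b$ and $\delta^b$ are Lipschitz and vanish for $u_1\le z_0$, for some $z_0\in(0,1]$. We first show that any base can be perturbed slightly into another base at which the posterior fails.

Fix a base. Let $\chi(u_1)$ be a fixed Lipschitz function with values in $[0,1]$ that equals one on $[z_0/3,z_0/2]$ and vanishes outside $[z_0/4,2z_0/3]$. Put $z_n=\bar\delta^{1/2}$. Let $\chi_n(u_1)$ equal zero on $[0,z_n]$, equal one on $[2z_n,1]$, and be linear in between. Set
\[
f_{[0]}=f^b+\chi g_*,\qquad\alpha'=\chi_n\alpha .
\]
Property (ii) of Proposition \ref{prop:bias} holds because $\|\alpha'-\alpha\|\le Cz_n^{1/2}$. Property (iii) holds for large $n$ with $\mathcal Q=[z_0/3,z_0/2]\times[0,1]^{k-1}$.

For (i), let each tree first split on $u_1$ at a cutpoint in $(2z_0/3,z_0)$. To the left the base vanishes, and tree $j$ approximates $\chi g_j$ as before. To the right $\chi g_*$ vanishes. There, one tree approximates $g^b$ within $C\rho/R$ using $O\{(R/\rho)^k\}$ leaves. By Assumption 5, a second tree, together with one treatment effect tree in BCF, approximates $\delta^b\alpha$ to the same accuracy using $O\{(R/\rho)^2\}$ leaves. Since $\beta<1$ and $k\ge2$, the required cutpoints are available and both counts are $o(K)$.

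Proposition \ref{prop:bias} thus yields failure at sample size $n$ for the surface $f^b+\chi g_*+\delta_n\chi_n\alpha$, which is again a base. The increments $\chi g_*$ and $\delta_n\chi_n$ have $C^\beta$ norms tending to zero.

Starting from $f^{(0)}=0$ and $n_0=1$, we can therefore choose increasing sample sizes $n_j$ and bases $f^{(j)}$ with three properties.
\begin{itemize}
\item The increments to $g$ and to $\delta(\cdot)$ at stage $j$ have $C^\beta$ norms at most $2^{-j}$.
\item $\|f^{(j)}-f^{(j-1)}\|_\infty\le2^{-j}/n_{j-1}$.
\item Under $f^{(j)}$ and sample size $n_j$, with probability at least $1-1/j$, the posterior gives mass at least $1-1/j$ to $\{\theta(f)\le\theta(f^{(j)})-2\varepsilon_{n_j}(\log n_j)^{-C}\}$.
\end{itemize}
By \eqref{eq:gap}, $C$ can be taken independent of $j$. The limit $f^\circ$ has the stated form, and $\|f^\circ-f^{(j)}\|_\infty\le1/n_j$. The laws of $n_j$ observations under $f^\circ$ and $f^{(j)}$ are then within $O(n_j^{-1/2})$ in total variation, and $|\theta(f^\circ)-\theta(f^{(j)})|=O(1/n_j)$. The conclusion follows along $(n_j)$.
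\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cover}]
We have $\|f_n\|_\infty\le C\bar\delta$, and Proposition \ref{prop:bias} gives $\|f-f_n\|\le2\zeta$ with posterior probability tending to one. By overlap, $\|f(\cdot,1)-f(\cdot,0)\|\le C\zeta$ on this event. Replacing $r$ by $\hat r$ therefore changes a draw by at most $Cn^{-c}\zeta$, which is negligible compared with \eqref{eq:gap}. Every fixed quantile of the draws thus lies below $\theta(f_n)-\frac12\varepsilon_n(\log n)^{-C}$ with high probability. Since $\beta/(2\beta+k)<1/2$, this gap eventually exceeds $n^{-1/2}$ times any fixed power of $\log n$.
\end{proof}

\end{document}
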